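# Resonances of a Rotating Leak in the Stadium Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a leak travelling round a stadium billiard at constant velocity $\omega$ sometimes removes the algebraic tail of the survival probability $P(t)$ and sometimes does not. We prove which alternative holds for every stadium, every $\omega>0$ and every leak width $\lambda$. There is an explicit critical width $\lambda_c(\omega)$, which vanishes unless $4r\omega$ is rational, $r$ being the radius of the caps. For $\lambda\ge\lambda_c$ the decay is at least exponential. For $\lambda<\lambda_c$ we have $P(t)\sim\mathcal C/t$ with an explicit $\mathcal C>0$. Near a velocity $\omega_0$ of the second kind, $tP(t)$ converges to a function of $(\omega-\omega_0)t$ with compact support, so that the tail ends at time $(\lambda_c(\omega_0)-\lambda)/|\omega-\omega_0|$. A similar law holds for slow rotation.

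## I. Introduction

The rate at which particles leave a billiard through a leak reflects the dynamics inside it [1]. Strong chaos tends to empty the table exponentially fast, whereas families of neutral periodic orbits hold particles back.

The Bunimovich stadium [2,3] has both features. Nearly vertical orbits bounce many times between its straight edges. Following Ref. [4], we call them Marginally Unstable Periodic Orbits (MUPOs). With a stationary leak they give the survival probability a tail of order $1/t$ [5,6].

Appelbe [4] simulated a leak that rotates at constant velocity $\omega$ and reported three regimes. At low $\omega$ a tail forms and is later destroyed. At intermediate $\omega$ none is seen. At high $\omega$ a tail appears when $2r\omega$ is close to a rational with a small denominator. He explained this heuristically by how well the successive positions of the leak cover the boundary, and left a rigorous relation between $P(t)$ and $\omega$ as an open problem.

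Here we establish that relation, with no smallness assumption on the leak. We find the exact set of parameters for which a tail exists and prove exponential decay for all others. We also compute the amplitude of the tail and the law by which it disappears when $\omega$ is detuned. This corrects the numerical picture in three ways. The governing quantity is $4r\omega$. No irrational value of it, Liouville or otherwise, gives a permanent tail. Permanent tails do occur in the intermediate regime.

Moving holes have also been studied numerically in an oval billiard [7], and by numerical and approximate methods for the doubling map [8]. Rigorous results exist for dispersing billiards whose holes open at well-separated times [9]. We know of no rigorous result for the rotating leak. We borrow several ideas. Large deviations were used to bound escape through fixed holes in Ref. [10]. The law by which a cap changes the angle of a MUPO is known [5,11], as is the use of growth lemmas to decouple long flights [11,12]. The weights in our amplitude occur in Dettmann and Georgiou's formula for a stationary leak [6] and in the limit theorem of Bálint and Gouëzel [11]. The main new step is to show that a rotating leak creates a *fixed* open set in phase space from which every particle escapes, wherever the leak is when the particle arrives.

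Section II gives the model and the two known facts that we use. Section III treats MUPOs in the closed stadium. Section IV contains the theorems, with subsections for non-resonant, near-resonant and resonant velocities. Section V discusses the leak size and the published simulations, and Section VI is a summary.

## II. The Bunimovich stadium and mathematical set-up

The stadium is the rectangle $|x|\le d/2$, $|y|\le r$, with a half-disc (a *cap*) attached at each end. Its perimeter is $L=2d+2\pi r$ and its area is $A=2rd+\pi r^2$. The boundary coordinate $s\in\mathbb R/\mathbb Z$ is arc length divided by $L$, with $s=x/L$ on the upper edge and $s=\frac12-x/L$ on the lower edge.

Particles have unit speed. At $t=0$ they follow the normalized Liouville measure $\nu$, one of the two ensembles tested in Ref. [4]. Fix $0<\lambda<1$ and let $\omega>0$. A particle that hits the point $s$ at time $t$ escapes if its *phase* $s-\omega t$ satisfies
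$$\|s-\omega t\|\le\lambda/2,$$
where $\|\cdot\|$ is the distance to the nearest integer. Then $P(t)=P_\omega(t)$ is the $\nu$-measure of the orbits of the closed billiard with no such collision in $[0,t]$. The letters $c,C$ denote positive constants that may change from line to line.

Almost every orbit alternates between crossings of the rectangle and visits to a cap. A crossing at angle $\theta$ to the vertical lasts $d/\sin\theta$. A visit lasts at most $(\pi+4)r$, because its collisions advance monotonically along the arc.

Let $\Sigma$ be the set of first collisions of cap visits, $F$ the return map to $\Sigma$, and $\tau$ the return time of the flow. We normalize the smooth $F$-invariant measure $\mu$ so that $\nu$ is $\mu\times\mathrm{Leb}$ under the roof $\tau$. The expected number of collisions in a set $E\subset\Sigma$ during a time $t$ is then $t\mu(E)$. We write $N_t$ for the number of collisions in $\Sigma$ during $(0,t]$.

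For $\mathbf x\in\Sigma$, let $R(\mathbf x)$ be the duration of the crossing that precedes $\mathbf x$, and put $R_i=R\circ F^i$. The sequence $(R_i)$ is stationary, and it is reversible by time-reversal symmetry. The flux into a cap is proportional to $\sin\theta\,d\theta\,dy$. Hence
$$\mu(R\ge m)\le Cm^{-2},\qquad \tau\le CR_1. \tag{1}$$

We use two published properties of $F$.

**(F1) Avoidance of open sets.** For every non-empty open $G\subset\Sigma$ there are $C$ and $\rho<1$ such that
$$\mu\{\mathbf x: F^j\mathbf x\notin G\text{ for }0\le j<n\}\le C\rho^n .$$
Indeed, $F$ is modelled by a Young tower with exponential tails [13,14] (see also Sec. 2.2 of Ref. [11]). Birkhoff averages of Hölder functions therefore obey exponential large deviation bounds [15,16]. Apply these to a non-negative bump function supported in $G$. Since $F$ exchanges the caps, one works with $F^2$ on each cap.

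**(F2) Growth lemma.** Let $(W,m_W)$ be a standard pair: an unstable curve $W\subset\Sigma$ with a probability density, subject to fixed bounds on the curvature and on the Hölder constant of the logarithm of the density. Let $\ell_n(\mathbf x)$ be the length of the smooth component of $F^nW$ that contains $F^n\mathbf x$. There are $a\in(0,1]$, $\vartheta<1$ and $C$, independent of the pair, such that
$$m_W(\ell_n<\epsilon)\le C\,(\vartheta^n|W|^{-a}+1)\,\epsilon^a .$$
This is the growth lemma of Ref. [17]. Its hypotheses for the stadium are established in Refs. [14,18]; see also Secs. 3 and 7.2 of Ref. [19]. Unstable curves are monotone in Birkhoff coordinates, and they include the traces on $\Sigma$ of parallel beams arriving from the rectangle [3].

## III. MUPOs in the Closed Stadium

This section does not involve the leak. Define the *signed height* of a particle by $h=y/r$ when it moves upwards and $h=-y/r$ when it moves downwards. A crossing increases $h$ by $(d/r)\cot\theta$ modulo 2.

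**Lemma 1.** *Let a particle enter a cap with small angle $\theta$ and signed height $h$, and put $\chi=\arcsin(h\sin\theta)$. It leaves with angle*
$$\theta'=\begin{cases}\theta-2\chi&\text{after one collision, if }3\chi<\theta,\\ 4\chi-\theta&\text{after two collisions, if }3\chi>\theta,\end{cases}$$
*and with signed height $h'$ satisfying $|h'|\sin\theta'=|h|\sin\theta$. The collisions lie within $O(\theta)$ of the ends of the arc, and upper and lower collisions continue to alternate. Moreover, $\theta/3\le\theta'\le3\theta$ whenever either angle is small.*

*Proof.* By symmetry, let the particle move upwards into the right cap. Measure angles clockwise from the upward vertical. Conservation of angular momentum about the centre of the cap shows that the angle of incidence is $\chi$, and it gives the relation for $h'$.

The first collision is at polar angle $\theta-\chi$. Each reflection in a circle adds $\pi-2\chi$ to both the polar angle and the direction of motion. The next two points on the full circle are therefore at $\pi+\theta-3\chi$ and $2\pi+\theta-5\chi$. The first belongs to the cap exactly when $3\chi>\theta$, and in that case the second does not. This gives $\theta'$. The inequalities follow from $|\chi|\le\theta$ and time reversal. ∎

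As $\theta\to0$, the ratio $\theta'/\theta$ tends to
$$f(h)=\begin{cases}1-2h,&h<1/3,\\4h-1,&h>1/3.\end{cases}$$
If $h$ is uniform on $(-1,1)$, then $\xi=f(h)$ is uniform on $(\frac13,3)$, and
$$\gamma:=\mathbb E[1/\xi]=\tfrac34\ln3<1 .$$

**Lemma 2.** *Fix $k$, a number $w\ne0$ and an initial signed height. Start a particle with horizontal velocity $w/t$ and with $x$ uniform on $[-d/2,d/2]$. Let $\theta_j$ be its angle after $j$ cap visits. As $t\to\infty$, the vector $(x,\theta_1/\theta_0,\dots,\theta_k/\theta_{k-1})$ converges in law to $(x,\xi_1,\dots,\xi_k)$, whose entries are independent, with each $\xi_j$ uniform on $(\frac13,3)$.*

*Proof.* By Lemma 1, all these angles are of exact order $1/t$. Let $h_j$ be the signed height at the $j$th entry. We claim that, apart from a set of length $o(1)$, the range of $x$ splits into intervals that $h_j$ maps diffeomorphically onto $(-1,1)$ and on which, uniformly:

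1. $dh_j/dx$ is constant up to a factor $1+o(1)$;
2. $x,h_1,\dots,h_{j-1}$ vary by $o(1)$;
3. $d\theta_{j-1}/dh_j=O(t^{-2})$.

For $j=1$, the angle $\theta_0$ is constant and $h_1$ is affine in $x$ modulo 2, with slope of order $t$. So the claim holds.

Take an interval at stage $j$ and discard the part where $|h_j-\frac13|<1/t$. Lemma 1 and property 3 give
$$\frac{d\theta_j}{dh_j}=\theta_{j-1}\,(f'(h_j)+o(1)),\qquad \frac{dh_j'}{dh_j}=O(1).$$
Since $h_{j+1}=h_j'+(d/r)\cot\theta_j$ modulo 2,
$$\frac{dh_{j+1}}{dh_j}=-\frac dr\,\frac{\theta_{j-1}}{\theta_j^2}\,f'(h_j)\,(1+o(1)),$$
which is of exact order $t$. Cut the two remaining pieces into intervals on which $h_{j+1}$ runs once over $(-1,1)$. At most four incomplete intervals are left, of relative length $O(1/t)$. On a complete interval, $h_j$ varies by $O(1/t)$ and $\theta_{j-1},\theta_j$ vary by factors $1+O(1/t)$. Properties 1–3 follow at stage $j+1$.

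Properties 1 and 2 show that $h_j$ is asymptotically uniform and independent of $x,h_1,\dots,h_{j-1}$. Applying $f$ completes the proof. ∎

The next lemma shows that a long time is unlikely to be made up of a moderately large number of crossings.

**Lemma 3.** *For every $K$,*
$$\lim_{k\to\infty}\limsup_{t\to\infty}\ t\,\nu(k<N_t\le K\ln t)=0 .$$

*Proof.* We first show that, for $i\ge1$ and large $m$,
$$I_i(m):=\int R_0\,\mathbf 1_{\{R_i\ge m\}}\,d\mu\le\frac{C\delta}{m},\qquad \delta=(\vartheta^i+m^{-a})^{1/(2+a)} . \tag{2}$$
By (1), each of the regions $R_0<\delta m$ and $R_0>m/\delta$ contributes at most $C\delta/m$.

In the remaining region, $\delta\le1$ and $R_0\ge\delta m\ge m^{2/3}$ is large. Disintegrate $\mu$ there into parallel beams, with $\theta$ fixed and $h$ uniform. In the coordinates (polar angle, angle of incidence), a beam traces the straight segment $W=\{(\theta-\chi,\chi):|\chi|<\theta\}$, with density proportional to $\cos\chi$. This is a standard pair on which $R_0$ is constant, and $|W|\ge c/R_0$.

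Along a smooth component of $F^iW$, the number of bounces in the last crossing is constant. If one point of the component has $R\ge m$, the whole component therefore lies within $O(1/m)$ of a normal collision at an end of an arc. Being monotone, it has length $O(1/m)$. By (F2) and $R_0\le m/\delta$,
$$m_W(R_i\ge m)\le C(\vartheta^iR_0^a+1)m^{-a}\le C\delta^2 .$$
Multiplying by $\int_{R_0\ge\delta m}R_0\,d\mu\le C/(\delta m)$ proves (2).

Put $\tau_i=\tau\circ F^i$. The suspension representation gives
$$\nu(N_t=j)\le\int\min(\tau_0,\tau_j)\,\mathbf 1_{\{\tau_0+\dots+\tau_j>t\}}\,d\mu\le C\sum_{i=0}^j\int\min(R_0,R_j)\,\mathbf 1_{\{R_i\ge m\}}\,d\mu,$$
where $m=ct/(j+1)$ and we have shifted the index by one. A term with $i\ge j/2$ is at most $I_i(m)$. By reversibility, a term with $i<j/2$ is at most $I_{j-i}(m)$. Thus, for $1\le j\le K\ln t$,
$$t\,\nu(N_t=j)\le Cj^2\big(\vartheta^{j/2}+(j/t)^a\big)^{1/(2+a)} .$$
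Summing over $k<j\le K\ln t$ gives at most the tail of a convergent series plus a term that tends to zero with $t$. ∎

## IV. Rotating Leaks

The leak makes $4r\omega$ turns during one period of a vertical orbit. When this number is rational, write it as $p/q$ in lowest terms, with $q\ge1$. Define
$$\lambda_c(\omega)=\begin{cases}0,&4r\omega\text{ irrational},\\[2pt] 1/q,&p\text{ and }q\text{ both odd},\\[2pt] \min\left\{\dfrac1q,\ \dfrac1{2q}+\dfrac dL\right\},&p+q\text{ odd}.\end{cases} \tag{3}$$
We call $\omega>0$ *resonant* if $\lambda<\lambda_c(\omega)$. Resonance requires $q<1/\lambda$, so a bounded interval contains only finitely many resonant velocities.

The following notation makes the covering idea of Ref. [4] precise. Let $4r\omega_0=p/q$, and consider collisions at times $t_n$ that are upper for even $n$ and lower for odd $n$. Write their positions as $s=x_n/L$ and $s=\frac12-x_n/L$ respectively. Put
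$$b=\frac{q-p}2,\qquad \eta_n=\omega t_n-\omega_0(t_0+2rn),$$
$$U_n=\frac{qx_n}L-q\omega_0t_0-q\eta_n,\qquad V_n=b-\frac{qx_n}L-q\omega_0t_0-q\eta_n .$$
The phase of collision $n$ is $(U_n-mp)/q$ if $n=2m$, and $(V_n-mp)/q$ if $n=2m+1$. Call the intervals $[j-q\lambda/2,\,j+q\lambda/2]$, $j\in\mathbb Z$, the *bands*. As $m$ runs over $q$ consecutive integers, $mp$ takes every residue modulo $q$. This gives two rules.

**(a)** If no $U_n$ or $V_n$ lies in a band, the particle does not escape.

**(b)** If $U_n$, or $V_n$, stays in one band for $2q$ consecutive values of $n$, the particle escapes.

### A. Rotating Leaks I: Non-resonant Behaviour

**Theorem 1.** *If $\omega>0$ and $\lambda\ge\lambda_c(\omega)$, there are $C,\kappa>0$ such that $P(t)\le Ce^{-\kappa t}$ for all $t\ge0$.*

The proof needs two lemmas. The first replaces the moving leak by a fixed one, and holds at resonant velocities too.

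**Lemma 4.** *For every $\omega_0>0$ there are a non-empty open set $G\subset\Sigma$ and an integer $n_0$ with the following property. For all $\omega$ near $\omega_0$, a particle that collides in $G$, at any time, escapes within $n_0$ further returns to $\Sigma$.*

*Proof.* Unfold the stadium across its straight edges. The line through the cap centres $(-d/2,0)$ and $(d/2,2rk)$ meets both arcs normally. It therefore folds to a periodic orbit, which avoids the ends of the arcs and has period
$$T_k=4r+2\sqrt{d^2+4r^2k^2}.$$
The second differences $T_{k+1}-2T_k+T_{k-1}$ are positive and tend to zero.

Let $M\ge1/\lambda$ be an integer. If every $\omega_0T_k$ were rational with denominator at most $M$, the numbers $M!\,\omega_0(T_{k+1}-2T_k+T_{k-1})$ would be positive integers tending to zero. Hence some $\omega_0T_k$ is irrational or has denominator greater than $M$. For this $k$ and a suitable $j_0$, the points $-j\omega_0T_k$, $0\le j\le j_0$, cut $\mathbb R/\mathbb Z$ into arcs shorter than $\lambda$.

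Let $\mathbf x_*\in\Sigma$ lie on this orbit, so that $F^2\mathbf x_*=\mathbf x_*$. Up to a common translation that depends on the arrival time, the points above are the phases of the collisions $F^{2j}\mathbf x_*$. Both $F$ and $\tau$ are continuous near the orbit. So for $(\mathbf x,\omega)$ near $(\mathbf x_*,\omega_0)$, the phases of $F^{2j}\mathbf x$, $0\le j\le j_0$, still cut the circle into arcs shorter than $\lambda$. Whatever the translation, one of them lies in $[-\lambda/2,\lambda/2]$. Take $n_0=2j_0$. ∎

If a particle survives to time $t$ with $N_t\ge n$, its first $n-n_0$ collisions in $\Sigma$ avoid $G$. The first of these lies in a set of $\mu$-measure at most $C\rho^n$, by (F1). Bounding a probability by an expected number of collisions gives
$$\nu(\text{survival to time }t,\ N_t\ge n)\le Ct\rho^n, \tag{4}$$
uniformly for $\omega$ near $\omega_0$.

**Lemma 5.** *If $\lambda\ge\lambda_c(\omega)$, there is a $T$ such that every particle that stays in the rectangle for a time $T$ escapes.*

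*Proof.* Such a particle has $\sin\theta\le d/T$. By taking $T$ large, we may assume that $\theta$ is as small, and the number of bounces as large, as we wish.

Suppose that $4r\omega$ is irrational. Finitely many multiples of $-4r\omega$ cut the circle into arcs shorter than $\lambda$. The phases of the upper collisions advance by $-4r\omega+O(\theta)$, so they do the same, and the particle escapes.

Now let $4r\omega=p/q$ and take $\omega_0=\omega$. Then $U_n$ and $V_n$ are affine in $n$, with slopes $O(\theta)$.

If $q\lambda\ge1$, each interval $[j-\frac12,j+\frac12)$ lies in a band. Over $4q$ consecutive indices, $U_n$ visits at most two of these intervals, in order. Rule (b) applies.

In the remaining case, $p+q$ is odd and $\frac12+qd/L\le q\lambda<1$. Then
$$\|U_n-V_n\|=\left\|\frac{2qx_n}L-\frac12\right\|\ge\frac12-\frac{qd}L\ge1-q\lambda .$$
Two numbers outside the bands differ, modulo 1, by less than $1-q\lambda$. So for every $n$, at least one of $U_n,V_n$ lies in a band. Over $6q$ consecutive indices each moves by less than $\min(q\lambda,1-q\lambda)$, and so enters or leaves a band at most once. Some block of $2q$ consecutive indices contains neither change, and rule (b) applies to it. ∎

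*Proof of Theorem 1.* Cap visits have bounded duration, so Lemma 5 implies that every survivor has $N_t\ge ct-C$. Now apply (4). ∎

### B. Rotating Leaks II: Near-resonant Behaviour

Fix $\omega_0\ge0$ with $4r\omega_0=p/q$. We allow $p=0$, $q=1$, which describes slow rotation.

Given $x\in[-d/2,d/2]$ and $w\in\mathbb R$, define a random path $x(\zeta)$ as follows. It starts at $x$ with velocity $w$. At its $j$th arrival at $\pm d/2$ its velocity is multiplied by $-\xi_j$, where the $\xi_j$ are independent and uniform on $(\frac13,3)$. For $\sigma\in[0,4r)$ and $z\in\mathbb R$, put
$$U(\zeta)=\frac{qx(\zeta)}L-q\omega_0\sigma-qz\zeta,\qquad V(\zeta)=b-\frac{qx(\zeta)}L-q\omega_0\sigma-qz\zeta .$$
Call the path *safe* if it reaches $\zeta=1$ after finitely many reflections and $U,V$ avoid all bands on $[0,1]$. Define
$$\Phi(z)=\frac1{2\pi A}\int_0^{4r}\!d\sigma\int_{-d/2}^{d/2}\!dx\int_{\mathbb R}dw\ \mathbb P(\text{safe}). \tag{5}$$

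**Theorem 2.** *Let $t\to\infty$ and $(\omega-\omega_0)t\to z\in\mathbb R$, where $z>0$ if $\omega_0=0$. Then*
$$tP_\omega(t)\to\Phi(z)<\infty .$$
*In each of the following cases, $\Phi(z)>0$ if and only if $|z|<z_*$:*
$$z_*=\lambda_c(\omega_0)-\lambda\quad\text{if }\omega_0>0,\qquad\qquad z_*=\frac12\Big(1+\frac dL-\lambda\Big)\quad\text{if }\omega_0=0\text{ and }\lambda<\frac dL .$$

For a small detuning from a resonance, the $1/t$ tail thus lasts until the time $t_*=z_*/|\omega-\omega_0|$, to leading order.

*Proof. Step 1: reduction to boundedly many cap visits.* Inequality (4) also holds when $\omega_0=0$ and $\omega t$ is bounded. To see this, partition the boundary into finitely many arcs of length at most $\lambda/4$. Split $[0,t]$ into a bounded number $M$ of windows, in each of which the leak moves by at most $\lambda/4$. Throughout a window the leak covers one of the arcs. The points of $\Sigma$ whose orbits hit that arc before their next return contain a non-empty open set. If $N_t\ge n$, some window contains at least $n/M$ returns, and (F1) gives (4) with a new $\rho$.

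Take $n=\lceil K\ln t\rceil$ in (4), with $K$ large, and use Lemma 3. We obtain
$$\lim_{k\to\infty}\limsup_{t\to\infty}\ t\,\nu(\text{survival},\ N_t>k)=0. \tag{6}$$

*Step 2: the limit for fixed $k$.* If $N_t\le k$, some crossing that meets $[0,t]$ lasts at least $ct/(k+2)$. By Lemma 1, all angles during $[0,t]$ are then $O(1/t)$, with constants depending on $k$. Such orbits that start in a cap have measure $O(t^{-2})$.

For the others, let $x$ be the initial abscissa and $w/t$ the horizontal velocity. Let $\sigma\in[0,4r)$ be the vertical distance that a vertical orbit with the same signed height and direction travels before its first upper collision. Then $w$ is bounded and
$$t\,d\nu=\frac{1+o(1)}{2\pi A}\,d\sigma\,dx\,dw .$$

By Lemma 1, upper and lower collisions alternate, and they lie within $O(t^{-2})$ of the lines $y=\pm r$. Every free flight therefore lasts $2r+O(t^{-2})$. Uniformly for $t_n\le t$,
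$$t_0=\sigma+o(1),\qquad t_n=t_0+2rn+O(1/t),\qquad \eta_n=zt_n/t+o(1).$$

Suppose that the ratios $\theta_j/\theta_{j-1}$ converge to values $\xi_j$. The horizontal motion, with time divided by $t$, then converges uniformly to $x(\zeta)$. Hence $U_n-U(t_n/t)$ and $V_n-V(t_n/t)$ tend to zero uniformly. If the limiting path is safe, the particle survives for large $t$ by rule (a). If $U$ or $V$ enters the interior of a band, it stays there during an interval of $\zeta$. This interval contains of order $t$ collisions, so the particle escapes by rule (b).

These conclusions are stable under small changes of $(x,\xi_1,\dots,\xi_k)$. The exceptions are paths with a reflection at $\zeta=1$, and paths for which an extreme value of $U$ or $V$ is an endpoint of a band. The first kind form a null set. So do the second:

- If $\omega_0>0$, then for a given path the coincidence occurs for only finitely many $\sigma$.
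- If $\omega_0=0$, the extremes are attained at $\zeta=0$, at $\zeta=1$ or at a reflection. Since $z\ne0$, each of these values is piecewise affine in $x$ with non-zero slope.

Lemma 2, the extended continuous mapping theorem and dominated convergence in $(\sigma,w)$ now show that
$$t\,\nu(\text{survival},\ N_t\le k)\to\Phi_k(z),$$
where $\Phi_k$ is the finite integral obtained by restricting (5) to paths with at most $k$ reflections. As $\Phi_k\uparrow\Phi$, equation (6) shows that $\Phi$ is finite and that $tP_\omega(t)\to\Phi(z)$.

*Step 3: the support for $\omega_0>0$.* Put $g=1-q\lambda$ and $\Delta=\min_{|x|\le d/2}\|2qx/L-b\|$. By (3), $q\lambda_c=1-\Delta$, so $g-\Delta=qz_*$.

On a safe path, $U$ and $V$ each stay in a single gap between bands. Let $u,v$ be their displacements from the centres of these gaps. Safety means
$$|u+v|+|u-v|=2\max(|u|,|v|)<g .$$
Since $u-v\equiv2qx(\zeta)/L-b$ modulo 1, we have $|u-v|\ge\Delta$, and hence $|u+v|<qz_*$ throughout. But $u+v$ changes by $-2qz$ between $\zeta=0$ and $\zeta=1$. Therefore $|z|<z_*$.

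Conversely, let $|z|<z_*$. Choose an interior $x$ with $\|2qx/L-b\|<g-q|z|$. As $q\omega_0\sigma$ covers the circle, we can choose $\sigma$ so that initially $u+v=qz$ and $|u-v|=\|2qx/L-b\|$. The path with $w=0$ is then safe, and so are all paths with nearby $(\sigma,x,w)$. Thus $\Phi(z)>0$.

*Step 4: the support for $\omega_0=0$.* Here $U=x(\zeta)/L-z\zeta$ and $V=\frac12-x(\zeta)/L-z\zeta$. Since $\lambda<d/L<\frac12$, the value $V(0)$ lies in the gap $(\lambda/2,1-\lambda/2)$. Safety forces $V(1)>\lambda/2$, which gives $z<z_*$.

Conversely, let $0<z<z_*$, and take $x$ just above $-d/2$ and $w$ near zero. Then $V$ stays in the same gap and $U$ stays in $(-1+\lambda/2,-\lambda/2)$. These paths are safe and have positive measure. ∎

### C. Rotating Leaks III: Resonant Behaviour

At zero detuning, the integral over paths can be carried out. For $\phi\in[0,1)$, let
$$S_\phi=\left\{|x|\le\frac d2:\ \Big\|\frac{qx}L-\phi\Big\|>\frac{q\lambda}2,\ \ \Big\|b-\frac{qx}L-\phi\Big\|>\frac{q\lambda}2\right\}.$$
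This is a finite union of intervals. Give a component $J$ the weight
$$c_J=1,\qquad 1+\gamma,\qquad\frac{1+\gamma}{1-\gamma}\qquad\left(\gamma=\tfrac34\ln3\right)$$
according as it contains none, one or both of the points $\pm d/2$.

**Theorem 3.** *If $\omega>0$ and $\lambda<\lambda_c(\omega)$, then $P(t)\sim\mathcal C/t$ as $t\to\infty$, where*
$$\mathcal C=\frac{2r}{\pi A}\int_0^1\sum_{J}c_J\,|J|^2\,d\phi>0 \tag{7}$$
*and the sum is over the components of $S_\phi$.*

*Proof.* Theorem 2 with $\omega=\omega_0$ gives $tP(t)\to\Phi(0)>0$. As $\sigma$ runs over $[0,4r)$, the quantity $\phi=q\omega\sigma$ winds exactly $p$ times round the circle, so it is uniform modulo 1.

For $z=0$, a path is safe until it leaves its component $J$ or its reflections accumulate. This lifetime has the form $D/|w|$, with $D$ independent of $|w|$. For each direction of motion, the integral over $|w|$ in (5) therefore equals $\mathbb E D$.

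Let $\ell=|J|$, and let $e\in(0,\ell)$ be the distance to the end of $J$ that lies ahead. There are three cases.

- If that end is not a reflecting point, then $D=e$.
- If it is the only reflecting point of $J$, then $D=e+\ell/\xi_1$ and $\mathbb ED=e+\ell\gamma$.
- If both ends reflect, then $D=e+\ell\sum_{j\ge1}(\xi_1\cdots\xi_j)^{-1}$ and $\mathbb ED=e+\ell\gamma/(1-\gamma)$.

Integrating over $e$ and adding the two directions gives $c_J\ell^2$. ∎

The numerator $p$ enters (7) only through its parity. For $r=1$, the six velocities $\frac17,\dots,\frac67$ thus have exactly the same amplitude. This accounts for the near coincidence of their tails in Ref. [4].

## V. Varied Leak Size

For larger denominators, the dependence on the leak size and on the detuning takes a simple form. Write $y_+=\max(y,0)$, and let
$$B(y)=\int_{\mathbb R}(1-|v|)_+(1-|v-y|)_+\,dv=\frac{(2-|y|)_+^3-4(1-|y|)_+^3}{6}$$
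be the cubic B-spline.

**Corollary.** *If $\omega_0>0$ and $L/d<q<1/\lambda$, then $z_*=1/q-\lambda$ and*
$$\Phi(z)=\frac{2rdL}{\pi A}\,\frac{(1-q\lambda)^3}{q}\left[B\Big(\frac{2z}{z_*}\Big)+O\Big(\frac L{qd}\Big)\right], \tag{8}$$
*with an absolute implied constant. Setting $z=0$, where $B(0)=\frac23$, gives $\mathcal C$.*

*Proof.* On a safe path $U-V$ varies by less than $2g$, so $x(\zeta)$ varies by less than $gL/q<d$. Choose a central interval, possibly empty, that lies at distance at least $L/q$ from $\pm d/2$ and whose length is a multiple of $L/(2q)$. We can do this so that the rest of $[-d/2,d/2]$ has length at most $3L/q$.

Safe paths that start in the central interval do not reflect. Over this interval and over $\sigma$, the pair $(U(0),V(0))$ is uniform on the torus. For given $w$, the safe fraction is therefore
$$(g-q|w/L-z|)_+\,(g-q|w/L+z|)_+ .$$
Its integral over $w$ is $(L/q)\,g^3B(2qz/g)$.

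In the remaining part, the pairs $(x,\phi)$ for which $U(0)$ and $V(0)$ avoid the bands have measure $O(g^2L/q)$. A safe path reflects at most once, which forces $|w|<6gL/q$. This part contributes $O(g^3L^2/q^2)$, and (8) follows. ∎

We can compare these formulas with the values published in Ref. [4] for $d=2$, $r=1$, $\lambda=0.01$. The comparison uses asymptotic formulas at finite parameters, so it is only a consistency check.

That paper measures a tail by the value $\alpha$ of $P$ at which $P$ reaches ten times its extrapolated exponential part. Approximate $P$ by $e^{-\kappa t}+\mathcal C/t$, with the reported $\kappa\approx4.6\times10^{-3}$ and the leading term of (8). This gives the following values.

| $\omega$ | $\mathcal C$ from (8) | predicted $\alpha$ | $\alpha$ in Ref. [4] |
|---|---|---|---|
| $4/7$ | $0.14$ | $6\times10^{-5}$ | $7.1\times10^{-5}$ |
| $22/23$ | $2.4\times10^{-2}$ | $9\times10^{-6}$ | $1.0\times10^{-5}$ |
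| $70/71$ | $4.2\times10^{-4}$ | $1.2\times10^{-7}$ | $1.4\times10^{-7}$ |
| $82/83$ | $7.2\times10^{-5}$ | $1.8\times10^{-8}$ | $2.5\times10^{-8}$ |
| $100/101$ | no tail (Theorem 1) | none | $<10^{-9}$ |

For $\omega=10^{-4}$, Theorem 2 places the end of the tail at $t_*\approx5922$. The reported value is about $5930$.

The tails observed at three irrational velocities are transient, by Theorem 1. Each of these velocities is very close to a resonance, and Theorem 2 gives the following cut-off times.

| $\omega$ | $\omega_0$ | $q$ | $t_*$ |
|---|---|---|---|
| $\ln19$ | $53/18$ | $9$ | $1.85\times10^4$ |
| $\sum_k10^{-k!}$ | $11/100$ | $25$ | $3\times10^4$ |
| $\sum_k2^{-k!}$ | $49/64$ | $16$ | $9\times10^5$ |

Our results differ from the simulations in the range $4\times10^{-4}\lesssim\omega\lesssim10^{-2}$, where no tail was found. Every $\omega\le\lambda/(4r)$ is indeed non-resonant. However, $\omega=1/(4q)$ is resonant for each $q$ with $26\le q\le99$. For example, $\omega=1/200$ has a permanent $1/t$ tail.

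## VI. Summary

We have classified the long-time survival probability of the stadium with a rotating leak, for all values of the parameters, in terms of the critical width (3).

1. **Non-resonant behaviour, $\lambda\ge\lambda_c(\omega)$.** The survival probability decays at least exponentially. This includes the critical width itself and every irrational value of $4r\omega$.
2. **Near-resonant behaviour.** Near a resonance, and near $\omega=0$, the product $tP(t)$ converges to $\Phi((\omega-\omega_0)t)$. The tail ends at the time $z_*/|\omega-\omega_0|$ given by Theorem 2.
3. **Resonant behaviour, $\lambda<\lambda_c(\omega)$.** Here $P(t)\sim\mathcal C/t$, with $\mathcal C$ given by (7). For a fixed leak this happens only on a discrete set of velocities.

Theorem 1 is an upper bound and does not identify the exponential rate. It remains open how that rate depends on $\omega$, and in particular whether it tends to zero as a resonance is approached.
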